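\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\Gra}{\mathsf{Gra}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tad}{\mathsf{t}}

\begin{document}
\title{Equivariance of the higher Formality Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

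\begin{abstract}
M.~Kontsevich's graph complex governs the deformations of the little $n$-disks operad, and each of them deforms the higher Hochschild complex of a smooth commutative algebra. We prove that all these deformed dg Lie algebras are locally formal, up to one explicit correction by the Euler class for even $n$. The same holds globally if the deformation has no other one-loop term. The universal formality morphism is unique up to homotopy for even $n$. For odd $n$ the choices form a torsor under the even part of the Grothendieck--Teichm\"uller group.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq1$ and a smooth commutative algebra $A$, essentially of finite type over a field $\K$ of characteristic zero. With the zero bracket, $A$ is an algebra over the $n$-Poisson operad $\Pois_n$. We write $C(A)$ for its Hochschild complex, shifted so as to be a dg Lie algebra. It receives the Hochschild--Kostant--Rosenberg (HKR) quasi-isomorphism
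\[
\Phi\colon T(A):=S_A\big(\Der(A)[-n]\big)[n]\longrightarrow C(A)
\]
from the polyvector fields, which carry the Schouten bracket.

For the Hochschild complex of $A$ as an associative algebra, the HKR map does not respect the brackets. M.~Kontsevich's Formality Theorem \cite{K1} says that it can be corrected to an $L_\infty$ morphism. D.~Calaque and T.~Willwacher \cite{CW} found that in the Poisson case there is nothing to correct: $\Phi$ is a morphism of dg Lie algebras, and even of homotopy $\Pois_{n+1}$ algebras.

These two results concern two members of a large family of operads. The associative operad is a deformation of $\Pois_1$. For $n\geq2$ the little disks operad $E_n$ is formal, with homology $\Pois_n$, but it has many automorphisms. By B.~Fresse and T.~Willwacher \cite{FW} its rational homotopy automorphisms are given, up to rescalings, by Kontsevich's graph complex $\GC_n$. Families of $E_n$ operads, such as those attached to oriented $\R^n$-bundles, are therefore described by Maurer--Cartan elements of $\GC_n$.

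Let $R$ be a local Artinian commutative dg algebra with maximal ideal $\fm$ and residue field $\K$. A Maurer--Cartan element $m\in\GC_n\otimes\fm$ defines an operad over $R$, and $A$ has a Hochschild complex $C^m(A)$ with respect to this operad (see section \ref{sec:hoch}). The general formality problem is to determine the dg Lie algebra $C^m(A)$. Equivalently, one asks how the automorphisms of $E_n$ act on the Hochschild complex.

To state the answer, let $n$ be even, let $u$ be a variable of degree $n$, and let $\mathcal D^{\leq q}(A)$ denote the differential operators of order at most $q$. Under the commutator,
\[
\mathcal R(A)=\bigoplus_{q\geq0}u^{q-1}\mathcal D^{\leq q}(A)
\]
is a graded Lie algebra over $\K[u]$ whose fiber at $u=0$ is $T(A)$. The \emph{Euler class} of $m$ is the coefficient in $m$ of the tadpole, the graph with one vertex and one edge. We send $u$ to this element of $\fm$ and put
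\[
T^m(A)=\mathcal R(A)\otimes_{\K[u]}R\quad\text{for even $n$},\qquad T^m(A)=T(A)\otimes R\quad\text{for odd $n$}.
\]

\begin{thm}\label{thm:main}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] the $A$-module $\Der(A)$ is free;
\item[(b)] $m$ contains no graph of loop order one other than the tadpole.
\end{enumerate}
Then $\Phi$ lifts to an $R$-linear $L_\infty$ quasi-isomorphism $T^m(A)\to C^m(A)$. In particular, if $n$ is odd or the Euler class vanishes, then $C^m(A)$ is quasi-isomorphic to the undeformed Schouten algebra $T(A)\otimes R$.
\end{thm}

The quasi-isomorphism comes from one formula with rational coefficients, valid for all $m$ and in every dimension. We call such a formula an \emph{equivariant formality morphism} (Definition \ref{def:efm}). These can be classified.

\begin{thm}\label{thm:class}
Equivariant formality morphisms exist over $\Q$. For even $n$ any two of them are homotopic. For odd $n$ their homotopy classes form a torsor under the even part of the Grothendieck--Teichm\"uller group $\mathrm{GRT}_1$.
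\end{thm}

Here the even part is the subgroup whose Lie algebra consists of the elements of even weight. It is the group that acts simply transitively on even Drinfeld associators. Thus the choices familiar from $n=1$, which play no role in \cite{CW}, come back for every odd $n$ once the symmetries of $E_n$ are taken into account.

Both theorems rest on a vanishing result for the Chevalley--Eilenberg cohomology of the dg Lie algebra $\GC_n$. Let $\theta$ be the linear form that reads off the coefficient of the tadpole if $n$ is even, and of the theta graph if $n$ is odd. It is a Chevalley--Eilenberg cocycle, of degree $n$ or $2n-2$ respectively.

\begin{thm}\label{thm:van}
In loop order $\ell$, the map $\K[\theta]\to H_{CE}(\GC_n)$ is an isomorphism in all degrees greater than $(n-2)\ell$.
\end{thm}

\begin{rem}
Suppose that Theorem \ref{thm:main} applies and that $T^m(A)=T(A)\otimes R$. Then the gauge classes of Maurer--Cartan elements in $T(A)\otimes\fm$ and in $\fm\, C^m(A)$ are in bijection. In other words, formal $(n-1)$-shifted Poisson structures on $A$ classify the curved deformations of $A$ over the deformed operad, whichever $m$ one chooses.
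\end{rem}

\begin{rem}
To our knowledge, formality was previously established for $m=0$ \cite{CW} and for the associative deformation of $\Pois_1$ \cite{K1}. We use both results. Theorem \ref{thm:van} reduces the general case to a one-parameter family of Maurer--Cartan elements. This is the family through which $SO(n)$ acts on $E_n$, by A.~Khoroshkin and T.~Willwacher \cite{KW}. The proof of Theorem \ref{thm:van} uses the recent solutions of the Deligne--Drinfeld conjecture \cite{OAI,W4} and of its odd analogue \cite{NW}, together with \cite{KWZ}. These inputs are stated in section \ref{sec:known}.
\end{rem}

\begin{rem}
Theorem \ref{thm:class} is modeled on V.~Dolgushev's classification of stable formality morphisms for associative Hochschild cochains \cite{D2}; see also J.~Pridham's use of an involution in \cite{P}. On the topological side, M.~Krannich and A.~Kupers \cite{KK} showed that the double stabilization map on orientation preserving automorphisms of the rationalized $E_n$ operad is null-homotopic, and that the single one need not be. Forming the Hochschild complex is the algebraic counterpart of a single stabilization.
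\end{rem}

\begin{rem}
Theorem \ref{thm:main} holds with the same proof for the smooth functions on a manifold. Like Kontsevich's theorem, it concerns the Lie structure; we do not treat the homotopy $\Pois_{n+1}$ structure. Condition (a) always holds locally. We leave open what happens when both (a) and (b) fail. The correction by the Euler class cannot be dropped, since on affine space it is the Moyal deformation of the Poisson bracket, which is nontrivial \cite{V}.
\end{rem}

\subsection*{Structure of the paper}
Section \ref{sec:notation} defines the objects and lists the results that we quote. Theorem \ref{thm:van} is proved in section \ref{sec:van}. Section \ref{sec:univ} turns equivariant formality into a Maurer--Cartan equation, which is solved in section \ref{sec:class}. Section \ref{sec:main} passes from the formal disk to $A$. A graph cohomology computation is deferred to Appendix \ref{app}.

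\section{Notation}\label{sec:notation}

Gradings are cohomological. From now on we also allow $n=0$. For a graded operad $\mathcal O$ we put
\[
L(\mathcal O)=\bigoplus_{r\geq0}\mathcal O\{-n\}(r)^{S_r},
\]
where the operadic suspension raises the degree in arity $r$ by $n(r-1)$. The commutator of the usual pre-Lie product makes $L(\mathcal O)$ a graded Lie algebra.

\subsection{The graph complex}

Let $\Gra_n(r)$ be spanned by the graphs on $r$ numbered vertices in which no edge joins a vertex to itself. Edges have degree $1-n$, and reversing an edge gives the sign $(-1)^n$. The operadic composition inserts a graph into a vertex and reconnects the edges in all ways. Inserting the empty graph deletes an isolated vertex and gives zero at any other vertex. Let $\Theta_j\in\Gra_n(2)$ consist of $j$ parallel edges, and put $\mu=\Theta_1$.

The \emph{loop order} of a connected graph is its first Betti number. We let $\fg=\GC_n$ be the span in $L(\Gra_n)$ of the connected graphs of loop order at least one, with no condition on valences. For even $n$ we add the tadpole $\tad$. We normalize it so that $[\tad,-]$ is the sum, over unordered pairs of distinct vertices, of adding an edge between them. With the differential $[\mu,-]$ this is a dg Lie algebra, graded by loop order \cite{W1}. A graph with $v$ vertices and loop order $\ell$ has degree
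\[
v-1-(n-1)\ell .
\]
Throughout, a subscript $\ell$ denotes the part of loop order $\ell$. Replacing $n$ by $n+2$ only lowers the degree of $\fg_\ell$ by $2\ell$.

We write $\vartheta=\tad$ for even $n$ and $\vartheta=\Theta_3$ for odd $n$. For $n=0,1$ the completion $\prod_\ell\fg_\ell$ contains the Maurer--Cartan element
\begin{equation}\label{eq:m0}
m_0=\tad\quad(n=0),\qquad m_0=\sum_{j\geq1}\frac{\Theta_{2j+1}}{4^j(2j+1)!}\quad(n=1).
\end{equation}

\subsection{Known results on graph cohomology}\label{sec:known}

\begin{itemize}
\item[(G1)] A basis of $H(\fg_1)$ is given by the polygons with $v\equiv2n+1\pmod4$ vertices. Apart from the multiples of the nonzero class $\vartheta$, all of $H(\fg)$ lies in the range $v\geq\ell+1$. See \cite[Theorem 1.1 and Proposition 3.4]{W1} and \cite[Section 1]{NW}.
\item[(G2)] The classes with $v=\ell+1$ form a free graded Lie algebra. For even $n$ it is $\mathfrak{grt}_1$ \cite{W1}, which is free on $\sigma_3,\sigma_5,\dots$ by \cite{Br,OAI}; see also \cite{W4}. For odd $n$ it is free on the tetrahedron \cite[Theorems 1.3 and 1.4]{NW}.
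\item[(G3)] For $n=0,1$ the complex $\big(\prod_\ell\fg_\ell,\ [\mu+m_0,-]\big)$ has one-dimensional cohomology \cite[Theorem 1, Sections 3 and 4]{KWZ}. For $n=0$ it is shown there that the part without the tadpole is acyclic.
\end{itemize}

\subsection{The deformed Hochschild complex}\label{sec:hoch}

The graph complex acts on Kontsevich's model $\Graphs_n$ of the unital Poisson operad. The space $\Graphs_n(r)$ is spanned by graphs as in $\Gra_n$, with $r$ numbered \emph{external} vertices and any number of unnumbered \emph{internal} vertices of degree $n$. Every connected component must contain an external vertex. Let $D_A$ be the operad of multidifferential operators on $A$, with $D_A(0)=A$. We put
\[
C(A)=L(\Graphs_n\otimes D_A).
\]

For a connected graph $\gamma$, let $\bar\gamma\in C(A)$ be the sum of all ways of declaring a nonempty set of its vertices external, tensored with the product of $A$. Let $c\bullet\gamma$ be the sum of the insertions of $\gamma$ into the internal vertices of $c$. Then
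\begin{equation}\label{eq:rho}
\rho(\gamma)c=[\bar\gamma,c]-(-1)^{|\gamma||c|}\,c\bullet\gamma
\end{equation}
is a Lie algebra action by derivations. This is the usual action from operadic twisting \cite{W1}. To see it, write $z$ for internal and $y$ for external vertices. Then $\rho(\gamma)$ is the bracket with the vector field $\gamma(z)\partial_z+(\gamma(z+y)-\gamma(z))\partial_y$, which is the diagonal action of $\gamma$ in the coordinates $(z,z+y)$. For $\gamma=\tad$ the edges from a vertex to itself cancel in \eqref{eq:rho}, and $\rho(\tad)$ adds one edge between distinct vertices.

The differential of $C(A)$ is $d=\rho(\mu)$, and we define
\[
C^m(A)=\big(C(A)\otimes R,\ d+d_R+\rho(m)\big).
\]
In the language of \cite{CW}, $m$ deforms the Hopf cooperad dual to $\Graphs_n$ into a Hopf cooperad $\mathcal C^m$. The algebra $A$ is an algebra over the cobar construction of $\mathcal C^m\{n\}$, and $C^m(A)$ is the corresponding convolution dg Lie algebra. Only formula \eqref{eq:rho} will be used below.

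The unital Poisson operad maps quasi-isomorphically to $\Graphs_n$ \cite{K2,W1}. Hence $C(A)$ is quasi-isomorphic to the multidifferential Hochschild complex of \cite{CW}. The HKR map $\Phi$ sends a $q$-vector field to the edgeless graph with $q$ vertices, tensored with the corresponding multiderivation. By \cite{CW} it is a quasi-isomorphism of dg Lie algebras. The same holds for cochains with constant coefficients on affine space.

We grade $C(A)=\bigoplus_\chi C(A)^{(\chi)}$ by the Euler characteristic of the graph. A cochain whose graph has $E$ edges has degree $n(\chi-1)+E$. The differential preserves $\chi$, and $\rho(\fg_\ell)$ lowers it by $\ell$. The bracket sends $(\chi,\chi')$ to $\chi+\chi'-1$, and $\Phi$ sends $q$-vector fields to $\chi=q$.

\subsection{Maurer--Cartan elements}

We use the following standard facts. For the second, compare \cite{CPRW}.

\begin{lemma}\label{lem:mc}
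Let $f\colon\fa\to\fa'$ be a morphism of dg Lie algebras. Suppose that both are products of their parts of loop order $\ell\geq1$, and that $f$ preserves loop order.
\begin{enumerate}
\item Let $f$ be surjective with kernel $\mathfrak i$. If $H^2(\mathfrak i)=0$, every Maurer--Cartan element of $\fa'$ lifts to $\fa$. If $H^1(\mathfrak i)=0$, any two lifts are related by $\exp(\mathfrak i^0)$.
\item Let $f$ be injective on $H^1$. If $x$ is a Maurer--Cartan element and $f(x)$ is gauge equivalent to zero, then so is $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The lowest term of the curvature of an arbitrary lift is a cocycle in $\mathfrak i^2$. The lowest term of the difference of two Maurer--Cartan lifts is a cocycle in $\mathfrak i^1$. Remove these one loop order at a time.

(2) Suppose that $x$ starts in loop order $\ell$, so that $x_\ell$ is closed. Write $f(x)=-\frac{e^{\mathrm{ad}\,a}-1}{\mathrm{ad}\,a}\,da$. Then $da$ vanishes below loop order $\ell$, and $f(x_\ell)=-da_\ell$. Hence $x_\ell$ is exact, and a gauge transformation of loop order $\ell$ removes it. Now iterate.
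\end{proof}

\section{Proof of Theorem \ref{thm:van}}\label{sec:van}

Define the \emph{excess} of a cochain of degree $j$ and loop order $\ell$ to be $j-(n-2)\ell$. It is additive, and the differential raises it by one. The generator dual to a graph with $v$ vertices has excess $\ell+2-v$, which does not depend on $n$. So we may assume $n\in\{0,1\}$. We must show that the cohomology in positive excess is that of $\K[\theta]$.

Transfer the dg Lie structure to a minimal $L_\infty$ structure on $H=H(\fg)$ that respects loop order. By (G1) we have $H=\K\vartheta\oplus H'$, where $H'$ is the part with $v\geq\ell+1$. The class $\vartheta$ has degree $1$, and $H'$ lies in degrees $\geq2$. The Chevalley--Eilenberg algebra of $H$ is thus
\[
M=\K[\theta]\otimes S(W).
\]
Here $\theta$ has degree $0$ and excess $2$, while $W$ lies in degrees $\leq-1$ and excess $\leq1$. The algebra $M$ is finite dimensional in each degree and loop order.

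\medskip\noindent\emph{Step 1: $H(M/\theta M)$ vanishes in excess $\geq2$.}
Filter $M/\theta M=S(W)$ by word length. This filtration is finite in each loop order. The first nontrivial differential computes the Chevalley--Eilenberg cohomology of the graded Lie algebra $H'$.

The quantity $v-\ell-1$ is additive under the bracket. Hence $H'=\mathfrak f\ltimes\mathfrak i$, where $\mathfrak f$ is the part with $v=\ell+1$ and $\mathfrak i$ is the part with $v>\ell+1$. Cochains on $\mathfrak i$ have excess $\leq0$. So the term $H^p(\mathfrak f,H_{CE}(\mathfrak i))$ of the Hochschild--Serre spectral sequence, where $p$ counts the arguments in $\mathfrak f$, has excess $\leq p$. By (G2) the Lie algebra $\mathfrak f$ is free, and this term vanishes for $p\geq2$.

\medskip\noindent\emph{Step 2: $M\to M/(W)=\K[\theta]$ is a chain map, and becomes a quasi-isomorphism when $\theta$ is inverted.}
The element $m_0$ corresponds to a Maurer--Cartan element of the completion of $H$. For degree reasons this is $c\vartheta$, and $c\neq0$ by \eqref{eq:m0}. Since the operations respect loop order, every multiple of $\vartheta$ is a Maurer--Cartan element. This says that the ideal $(W)$ is stable under the differential. It also shows that $\vartheta$ is closed in the complex twisted by $c\vartheta$.

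The twisted complex is therefore the direct sum of $\K\vartheta$ and $\prod_\ell H'_\ell$. It is quasi-isomorphic to the complex in (G3), so the second summand is acyclic. Up to a shift, this summand is the dual of the specialization of $(W)/(W)^2$ at $\theta=c$. Since $(W)/(W)^2$ is graded by loop order and $\theta$ has positive loop order, it follows that $\big((W)/(W)^2\big)[\theta^{-1}]$ is acyclic.

Its symmetric powers over the graded field $\K[\theta^{\pm1}]$ are then acyclic too. These are the complexes $\big((W)^p/(W)^{p+1}\big)[\theta^{-1}]$ for $p\geq1$. As $(W)^p$ lies in degrees $\leq-p$, the filtration by powers of $(W)$ is finite in each degree. Hence $(W)[\theta^{-1}]$ is acyclic.

\medskip\noindent\emph{Step 3.}
Write $H^{[e]}$ for the cohomology in excess $e$. Multiplication by $\theta$ gives exact sequences
\[
H^{[e+1]}(M/\theta M)\longrightarrow H^{[e]}(M)\xrightarrow{\ \theta\ }H^{[e+2]}(M).
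\]
By Step 1, every power of $\theta$ is injective on $H^{[e]}(M)$ for $e\geq1$. By Step 2, $H(M)$ is the direct sum of $\K[\theta]$ and a $\theta$-torsion module. The torsion module thus vanishes in positive excess. \qed

\medskip
We will need the dual statement. Let $B=\bigoplus_{p\geq1}S^p(\fg[1])$ be the Chevalley--Eilenberg chain coalgebra. For $n\in\{0,1\}$ write $\exp(m_0)=1+\sum_\ell b_\ell$ with $b_\ell\in B_\ell$. The $b_\ell$ are cycles, and they span a subcoalgebra $B'\subset B$. By regrading, this defines $B'$ for all $n$. The pairing between $B'$ and $\theta\K[\theta]$ is perfect in each loop order. So Theorem \ref{thm:van} gives
\begin{equation}\label{eq:van}
H^j(B_\ell/B'_\ell)=0\qquad\text{for }j<-(n-2)\ell .
\end{equation}

\section{Universal operations}\label{sec:univ}

\subsection{Two complexes of graphs}

Let $O=\K[[x_1,\dots,x_N]]$. Put $T=T(O)$ and $C=C(O)$, formed with continuous derivations and operators. We describe $\GL_N$-equivariant multilinear operations on $T$ by graphs, as in \cite{K1,W2,AM}. Graphs of the second kind below are variants of those in \cite{W3}.

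A \emph{graph of the first kind} has $k\geq1$ \emph{aerial} vertices, arrows between them, and incoming and outgoing hairs attached to them. Multiple arrows and arrows from a vertex to itself are allowed. Each aerial vertex takes one argument from $T$. If it has $p$ incoming and $q$ outgoing half-edges, hairs included, it stands for the $p$-th Taylor coefficient at the origin of the $q$-vector part of that argument. An arrow contracts two indices. An incoming hair stands for a factor $x_i$, and an outgoing hair for a factor $\partial_i$. The result is an operation with values in $T$.

A \emph{graph of the second kind} has no outgoing hairs. It has instead a \emph{ground part}, which is a possibly empty graph of $\Graphs_n$. Arrows may also run from aerial vertices to external vertices of the ground part. Such an arrow differentiates the corresponding argument of the cochain. The result is an operation with values in $C$.

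Let $\fh_\ell$ and $\fk_\ell$ be the spaces of formal series of connected graphs of loop order $\ell$, of the first and second kind respectively. Connectedness and loop order refer to arrows and ground edges together. We regard $\fh_\ell$ as consisting of maps $S^{\geq1}(T[1])\to T[1]$, and $\fk_\ell$ as consisting of maps $S^{\geq1}(T[1])\to C$. If $E$ is the number of ground edges, the degrees are
\begin{equation}\label{eq:deg}
k-1-n\ell\quad\text{in }\fh_\ell,\qquad k+E-n\ell\quad\text{in }\fk_\ell .
\end{equation}
For a fixed degree, fixed loop order and given arguments, each Taylor coefficient of the value is a finite sum. By invariant theory, graphs that do not vanish by symmetry are linearly independent for large $N$. An identity between operations that holds for all $N$ is therefore an identity between series of graphs.

There are four natural operations:
\begin{itemize}
\item the commutator of coderivations on $\fh$;
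\item the convolution bracket on $\fk$, induced by the bracket of $C$;
\item the action of $\fh$ on $\fk$ by precomposition;
\item the action of $\fg$ on $\fk$ by postcomposition with $\rho$.
\end{itemize}
Each is a sum of insertions of one connected graph into a vertex of another. So they preserve connectedness and add loop orders. The two actions are by derivations, and they commute. Taking the parts with $\ell\geq1$, we obtain a graded Lie algebra
\[
\fL=(\fg\times\fh)\ltimes\fk .
\]

The triple formed by $\mu$, the Schouten bracket and $\Phi$ has loop order zero. It satisfies the Maurer--Cartan equation precisely because $\Phi$ is a morphism of dg Lie algebras \cite{CW}. The bracket with it is the differential of $\fL$. Then $\fk$ is a dg ideal with quotient $\fg\times\fh$.

A Maurer--Cartan element $(m,F,U)$ of $\fL\otimes\fm$ consists of a Maurer--Cartan element $m$ of $\fg\otimes\fm$, an $L_\infty$ deformation $F$ of the Schouten bracket, and an $L_\infty$ morphism $\Phi+U$ from this deformation to $C^m(O)$. As for $\fg$, replacing $n$ by $n+2$ only lowers the degree of $\fL_\ell$ by $2\ell$.

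We call an operation \emph{basic} if it vanishes whenever one argument is a linear vector field. Equivalently, its graphs have no \emph{passing} vertex, that is, no aerial vertex with $p=q=1$. By equivariance and Cartan's formula, the basic operations form subcomplexes $\fh^b_\ell\subset\fh_\ell$ and $\fk^b_\ell\subset\fk_\ell$.

\begin{lemma}\label{lem:hkr}
Composition with $\Phi$ gives quasi-isomorphisms $\fh_\ell[-1]\to\fk_\ell$ and $\fh^b_\ell[-1]\to\fk^b_\ell$. In particular, the kernel of $\fL_\ell\to\fg_\ell$ is acyclic.
\end{lemma}
\begin{proof}
Filter by the number $k$ of aerial vertices. By \eqref{eq:deg} the filtration is finite in each degree. The associated graded differential is zero on $\fh_\ell$, and it is postcomposition with $d$ on $\fk_\ell$.

The operator $d$ splits a ground vertex or attaches a new one by an edge. It preserves the loop order and the number of connected components. So we may drop the connectedness condition and take a direct summand at the end.

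Fix the aerial vertices, their hairs, the arrows between them, and the sources of the $q$ arrows that go to the ground. Up to the action of a finite group, what remains is the part of the constant coefficient Hochschild complex that is multilinear in $q$ given derivatives. By the HKR theorem its cohomology is spanned by the edgeless graph with $q$ external vertices, each receiving one arrow. This is the image under $\Phi$ of $q$ outgoing hairs. The argument does not change the aerial vertices, so it also applies to basic operations.

Finally, the kernel of $\fL_\ell\to\fg_\ell$ is the cone of the first map.
\end{proof}

\begin{lemma}\label{lem:h}
\begin{enumerate}
\item For $\ell\geq2$, $H(\fh_\ell)$ is the cohomology of the complex of connected undirected graphs with all valences $\geq3$, with the degrees and signs of $\GC_{n+1}$. In particular it lies in degrees $\leq-(n-2)\ell-3$.
\item $H(\fh_1)$ has a basis of polygons with $k\equiv2n+3\pmod4$ vertices.
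\item For $\ell\geq2$ the inclusion $\fh^b_\ell\subset\fh_\ell$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

Parts (1) and (2) are essentially due to T.~Willwacher \cite{W1,W2}; see also \cite{AM}. Appendix \ref{app} proves all three parts. The isomorphism in (1) is induced by the usual action of the graph complex on polyvector fields, so it respects brackets. For $n=1$ it follows from \cite[Theorem 1.1]{W1} that $\prod_\ell H^0(\fh_\ell)=\mathfrak{grt}_1$, with loop order equal to weight.

\subsection{Equivariant formality morphisms}

For complexes $\fa$ and $X$ graded by loop order, write
\[
\fa(X)=\prod_{\ell\geq1}\Hom(X_\ell,\fa_\ell).
\]
If $\fa$ is a dg Lie algebra and $X$ is a cocommutative dg coalgebra, this is a dg Lie algebra under convolution. The projection $B\to\fg[1]$ defines the tautological Maurer--Cartan element $\tau\in\fg(B)$.

Next we define a Maurer--Cartan element $F_0\in\fh(B)$. For odd $n$ put $F_0=0$. For even $n$, writing derivatives to the right identifies $\mathcal R(O)$ with $T[u]$, equivariantly for $\GL_N$. The commutator becomes the Schouten bracket plus $\sum_{\ell\geq1}u^\ell F^{(\ell)}$. Here $F^{(\ell)}\in\fh_\ell$ consists of graphs with two vertices and $\ell+1$ parallel arrows, and it is basic by equivariance. Put $F_0=\sum_\ell\theta^\ell F^{(\ell)}$.

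\begin{defi}\label{def:efm}
An equivariant formality morphism is an element $U\in\fk(B)^1$ such that $(\tau,F_0,U)$ is a Maurer--Cartan element of $\fL(B)$. Two of them are homotopic if they are related by the gauge group $\exp\big(\fk(B)^0\big)$.
\end{defi}

Let $m\in\fg\otimes\fm$ be a Maurer--Cartan element. Evaluation on the finite sum $\exp(m)-1\in B\otimes\fm$ is a morphism of dg Lie algebras $\fL(B)\to\fL\otimes\fm$. It sends $\tau$ to $m$, and $F_0$ to the deformation $T^m(O)$. An equivariant formality morphism thus gives, for all $m$ and $N$, a $\GL_N$-equivariant $L_\infty$ morphism
\begin{equation}\label{eq:local}
\Phi+U^m\colon T^m(O)\longrightarrow C^m(O).
\end{equation}

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

We may again assume $n\in\{0,1\}$. Definition \ref{def:efm} also makes sense with $B'$ in place of $B$, and we then speak of \emph{solutions over $B'$}.

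\subsection{Reduction to one Maurer--Cartan element}

\begin{prop}\label{prop:red}
Every solution over $B'$ extends to an equivariant formality morphism. Restriction to $B'$ is a bijection on homotopy classes.
\end{prop}
\begin{proof}
The restriction $\fk(B)\to\fk(B')$ is surjective, so gauge transformations lift. Its kernel $\fk(B/B')$ is a dg ideal of $\fL(B)$. By Lemma \ref{lem:mc}(1), it is enough to show that this ideal has no cohomology in degrees $1$ and $2$. By Lemma \ref{lem:hkr},
\[
H^{i+1}\big(\fk(B/B')\big)=\prod_{\ell,j}\Hom\big(H^j(B_\ell/B'_\ell),\,H^{j+i}(\fh_\ell)\big).
\]

Let $\ell\geq2$. A nonzero factor requires $j\geq-(n-2)\ell$ by \eqref{eq:van}, and $j+i\leq-(n-2)\ell-3$ by Lemma \ref{lem:h}(1). Hence $i\leq-3$.

Let $\ell=1$. By (G1), a nonzero factor requires $j=v-n-1$ with $v\equiv2n+1\pmod 4$. By Lemma \ref{lem:h}(2), it requires $j+i=k-n-1$ with $k\equiv2n+3\pmod4$. Hence $i\equiv2\pmod4$.

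In both cases $i=0$ and $i=1$ are excluded.
\end{proof}

Evaluation on the elements $b_\ell$ identifies $\fL(B')$ with $\prod_\ell\fL_\ell$ for $n=0$, and with $\prod_{\ell\text{ even}}\fL_\ell$ for $n=1$. In both cases $\tau$ becomes $m_0$.

\subsection{The even case}\label{sec:even}

Let $n=0$. We need a morphism from the Lie algebra of differential operators on $O$ to $(C,\rho(\mu+\tad))$. It is given by J.-L.~Koszul's brackets \cite{Ko}. For an operator $D$, let $\kappa(D)$ be the sum over $r\geq0$ of the edgeless graph with $r$ vertices, tensored with
\[
\kappa_r(a_1,\dots,a_r)=[\cdots[[D,a_1],a_2],\dots,a_r](1).
\]
These are the Taylor coefficients of the vector field $y\mapsto e^{-y}D(e^y)$. In the coordinate $e^y$ this is the linear vector field $D$, so $\kappa$ preserves brackets.

In $\rho(\mu+\tad)\kappa(D)$ the terms with an internal vertex cancel, as they do for every edgeless graph. The remaining graphs have one edge. The coefficient of the edge between the first two vertices is
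\[
\kappa_r(a_1,a_2,\dots)+a_1\kappa_{r-1}(a_2,\dots)+a_2\kappa_{r-1}(a_1,\dots)-\kappa_{r-1}(a_1a_2,\dots).
\]
This vanishes, because $[[P,a_1],a_2]=[P,a_1a_2]-a_1[P,a_2]-a_2[P,a_1]$ for every operator $P$.

The expression $e^{-y}D(e^y)$ involves only derivatives of $y$. So the graphs of $\kappa$ are connected, with a single aerial vertex. The part of loop order zero evaluates the symbol of $D$ on the first derivatives of $y$, and this is $\Phi$. Hence $\kappa-\Phi$ is a solution over $B'$, defined over $\Q$. It vanishes on vector fields, so it is basic.

For uniqueness, note that $H^1(\fk_\ell)=H^0(\fh_\ell)$. By \eqref{eq:deg} and Lemma \ref{lem:h}, this group is spanned by undirected graphs with one vertex. These vanish with the signs of $\GC_1$, since reversing an edge is an odd symmetry. Lemma \ref{lem:mc}(1) shows that all solutions over $B'$ are homotopic.

\subsection{The odd case}

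Let $n=1$. We first allow real coefficients and all loop orders, and complete $C$ in the direction $\chi\to-\infty$. The Moyal product
\[
\star=\sum_{j\geq0}\frac{\Theta_j}{2^jj!}
\]
is associative, with the empty graph as unit. It defines a morphism from the unital associative operad $\mathsf{uAss}$ to the completion of $\Graphs_1$. This induces a morphism of graded Lie algebras $\iota$ from $L(\mathsf{uAss}\otimes D_O)$ to the completion of $C$. The source is the ordinary Hochschild complex of $O$ with the Gerstenhaber bracket.

We claim that $\iota$ takes the Hochschild differential to $\rho(\mu+m_0)$. The commutator of $\star$ is $\mu+m_0$, so the binary part of $\overline{\mu+m_0}$ is the image of the product of $O$. The unary part is the $\star$-commutator with an internal vertex. It is a derivation of $\star$, and so commutes with the image of $\iota$. The last term of \eqref{eq:rho} vanishes on this image, which has no internal vertices. This proves the claim.

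Now compose $\iota$ with Kontsevich's formality morphism \cite{K1}. His graphs have $k$ aerial vertices, $r$ ground vertices and $2k+r-2$ arrows. The weight of a disconnected graph is zero, since its integrand is annihilated by contraction with the horizontal translation of one component. A connected one has loop order $k-1$, and $\iota$ only adds edges. The composite is therefore $\Phi$ plus a series $U^K$ of connected graphs of positive loop order. We have found a Maurer--Cartan element
\[
(m_0,0,U^K)\in\prod_{\ell\geq1}\fL_\ell\qquad\text{over }\R .
\]

Next we make it rational and even. By Lemmas \ref{lem:hkr} and \ref{lem:mc}(1), $m_0$ has a lift $(m_0,F,U)$ to $\fL(B')$ over $\Q$. By the same lemmas, this lift is gauge equivalent to $(m_0,0,U^K)$ in $\prod_\ell\fL_\ell$ over $\R$. So $F$ becomes gauge trivial in $\prod_\ell\fh_\ell$ over $\R$. The rational even part is a direct summand of this complex. By Lemma \ref{lem:mc}(2), $F$ is already gauge trivial in $\fh(B')$ over $\Q$. Applying a lift of the trivializing gauge transformation to $(m_0,F,U)$ gives a rational solution over $B'$.

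It remains to classify the solutions. Let $\mathfrak i$ be the kernel of $\fL(B')\to\fg(B')$. It is acyclic, and it stays acyclic after twisting by a lift of $m_0$. The group $\exp(\mathfrak i^0)$ acts transitively on these lifts. The subgroup of elements whose $\fh$-component is closed therefore acts transitively on the lifts with $F=0$.

The Lie algebra of the stabilizer of such a lift consists of the twisted cocycles in $\mathfrak i^0$. These are the twisted coboundaries, and their $\fh$-components are exactly the coboundaries in $\fh(B')^0$. Dividing by the normal subgroup $\exp(\fk(B')^0)$, we see that the homotopy classes form a torsor under
\[
\exp H^0\big(\fh(B')\big)=\exp\prod_{\ell\text{ even}}H^0(\fh_\ell).
\]
This is the even part of $\mathrm{GRT}_1$. Together with Proposition \ref{prop:red}, this proves Theorem \ref{thm:class}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

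\subsection{Linear vector fields}

Let $\fg''\subset\fg$ be the dg Lie subalgebra spanned by the graphs of loop order $\geq2$ and, for even $n$, the tadpole. Its chain coalgebra $B''$ satisfies $B'\subset B''\subset B$.

\begin{lemma}\label{lem:basic}
There is an equivariant formality morphism whose values on $B''$ are basic.
\end{lemma}
\begin{proof}
Start with any $U$ if $n$ is odd, and with an extension of $\kappa-\Phi$ if $n$ is even. Since $B''_1=B'_1$, the claim holds in loop order one. Assume that it holds below loop order $\ell\geq2$.

On $B''_\ell$, the Maurer--Cartan equation expresses the differential of $U_\ell$ as a sum of terms of two types. The first type consists of $\rho(\tau_\ell)\Phi$ and $\Phi\circ(F_0)_\ell$. The second consists of brackets of lower terms of $U$ with lower terms of $\tau$, $F_0$ and $U$. All these are basic. Indeed, $F_0$ and the lower terms of $U$ are basic, and $\rho(\gamma)\Phi(\xi)=0$ for a vector field $\xi$, because $\xi$ is a derivation of the product.

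Thus $U_\ell$ defines a cocycle in $\Hom(B''_\ell,\fk_\ell/\fk^b_\ell)$. This complex is acyclic by Lemmas \ref{lem:hkr} and \ref{lem:h}(3). Lift a primitive to $\Hom(B_\ell,\fk_\ell)$. The corresponding gauge transformation makes $U_\ell$ basic on $B''_\ell$ and does not change the lower terms.
\end{proof}

\subsection{Globalization}

We may assume that $A$ has constant relative dimension $N$. We use the Fedosov resolution, in the form given in \cite{D1,CDH}. A torsion free connection provides, for each of $\mathcal E=T,\mathcal R(O),C$, a complex $\Omega(\mathcal E)$ of differential forms with values in the bundle with fiber $\mathcal E$. It has the following properties.
\begin{itemize}
\item In a local frame of the tangent bundle, the differential is the sum of the de Rham differential, the differential of $\mathcal E$, and the action of a flat one-form $\omega$ with values in formal vector fields.
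\item Under a change of frame, $\omega$ is transformed by $\GL_N$ and shifted by a one-form with values in linear vector fields.
\item Taylor expansion gives injective quasi-isomorphisms from $T(A)$, $\mathcal R(A)$ and $C(A)$ to the respective complexes $\Omega(\mathcal E)$.
\end{itemize}
Taylor expansion respects products of functions and compositions of multidifferential operators. It therefore commutes with the brackets, with $\rho$, and with the grading by $\chi$. We obtain quasi-isomorphisms of dg Lie algebras $T^m(A)\to\Omega(T^m(O))$ and $C^m(A)\to\Omega(C^m(O))$.

Choose $U$ as in Lemma \ref{lem:basic}. In a local frame, extend \eqref{eq:local} linearly over differential forms and twist it by $\omega$. This is possible because the bracket of vector fields in $T^m(O)$ is the usual one. All sums are finite, because $\omega$ is a one-form. The result is an $L_\infty$ morphism from $\Omega(T^m(O))$ to the twist of $\Omega(C^m(O))$ by the Maurer--Cartan element
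\[
\eta=\sum_{k\geq1}\frac1{k!}\,U^m(\underbrace{\omega,\dots,\omega}_{k}).
\]
In case (a) we use one global frame. In case (b) the operations $U^m$ are equivariant and basic, so the morphism and $\eta$ do not depend on the frame. In both cases they are globally defined.

We now remove $\eta$. If all arguments of a graph of the second kind are vector fields, it has as many arrows as aerial vertices. If it has loop order $\ell$, its ground part then has Euler characteristic $1-\ell$. So $\eta$ lies in $\chi\leq0$, and it has positive form degree.

By the HKR theorem, $\Omega(C)^{(\chi)}$ is acyclic for $\chi<0$. The cohomology of $\Omega(C)^{(0)}$ lies in degree $-n$, the lowest degree of that complex. Choosing a complement to the cocycles in this degree gives an acyclic subcomplex $\mathfrak n_0\subset\Omega(C)^{(0)}$ that contains all higher degrees. Put
\[
\mathfrak n=\mathfrak n_0\oplus\bigoplus_{\chi<0}\Omega(C)^{(\chi)}.
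\]
Both the bracket and $\rho(\fg)$ map $\mathfrak n$ into the part with $\chi<0$. Hence $\mathfrak n\otimes\fm$ is an acyclic nilpotent dg Lie subalgebra of $\Omega(C^m(O))$, and it contains $\eta$. So $\eta$ is gauge equivalent to zero. The gauge transformation identifies the twisted dg Lie algebra with $\Omega(C^m(O))$, by a map that is the identity modulo $\fm$.

We have constructed $R$-linear $L_\infty$ morphisms
\[
T^m(A)\longrightarrow\Omega(T^m(O))\longrightarrow\Omega(C^m(O))\longleftarrow C^m(A).
\]
All four objects are free as graded $R$-modules. Modulo $\fm$ the middle arrow is the fiberwise HKR map. Hence all three arrows are quasi-isomorphisms. The last one is a split injection of graded $R$-modules with contractible cokernel, so by homotopy transfer it has an $R$-linear $L_\infty$ left inverse. The composite $T^m(A)\to C^m(A)$ reduces to $\Phi$ modulo $\fm$. \qed

\appendix

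\section{The cohomology of $\fh$}\label{app}

We prove Lemma \ref{lem:h}, following the method of \cite[Appendix K]{W1}. The differential of $\fh_\ell$ has two parts. The first splits a vertex into two vertices joined by an arrow, and distributes its half-edges in all ways. The second places a new vertex, carrying any number of new hairs, at the end of a hair.

\subsection{Removing legs}

A \emph{leg} is a hair or an arrow with a univalent endpoint. Since $\ell\geq1$, every leg is attached to a vertex of valence at least two. The graphs with at least one leg form a subcomplex, and we claim that it is acyclic.

Filter first by the number of vertices of valence at least two. This filtration is finite in each degree. Then filter the associated graded complex by the number of legs. This filtration is descending and complete. The remaining differential replaces a hair by an arrow with a univalent endpoint. For graphs with $p\geq1$ legs we get a product of coinvariants, under finite groups, of the $p$-th tensor power of an acyclic two-term complex. This proves the claim.

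So $\fh_\ell$ is quasi-isomorphic to its quotient $\bar\fh_\ell$, spanned by the directed graphs without hairs and with all valences at least two. The remaining differential above neither creates nor destroys passing vertices. The same argument therefore shows that $\fh^b_\ell$ is quasi-isomorphic to the subcomplex $\bar\fh^b_\ell\subset\bar\fh_\ell$ of graphs without passing vertices.

\subsection{Removing bivalent vertices}

Replace the two directions of an arrow by their symmetric and antisymmetric combinations. Call $s$ the one that occurs in the Schouten bracket, and $a$ the other. The differential of $\bar\fh_\ell$ splits a vertex and inserts an edge $s$.

Let $\ell\geq2$, and filter by the number of vertices of valence at least three. The associated graded complex is a sum over connected graphs with all valences at least three. Each summand is the space of coinvariants, under the automorphisms of the graph, of a tensor product with one factor $\mathcal S$ for each edge. The complex $\mathcal S$ describes the subdivisions of that edge. It is spanned by the nonempty words in $s$ and $a$. Its differential is the alternating sum of the insertions of $s$ at all positions, including the two ends.

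On a maximal run $s^j$, with $j\geq0$, this differential is $s^j\mapsto\pm s^{j+1}$ for even $j$ and zero for odd $j$. The complex of runs is acyclic. The words with $p\geq1$ letters $a$ form its $(p+1)$-st tensor power, which is acyclic as well. Among the words without $a$ the empty word is missing. Hence $H(\mathcal S)=\K s$.

It follows that the undirected graphs with all valences at least three, with each edge read as $s$, map quasi-isomorphically to $\bar\fh_\ell$. Edges from a vertex to itself are allowed here, but do not affect the cohomology \cite[Proposition 3.4]{W1}. Such a graph has at most $2\ell-2$ vertices. By \eqref{eq:deg} its degree is at most $-(n-2)\ell-3$. This proves (1).

For $\ell=1$ the graphs in $\bar\fh_1$ are polygons. Those containing a letter $a$ form an acyclic complex, by the same argument on runs. A polygon with $k$ edges, all equal to $s$, has no odd symmetry exactly when $k\equiv2(n+1)+1\pmod4$. This proves (2).

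For (3), apply the same filtration to $\bar\fh^b_\ell$. The complex $\mathcal S$ is replaced by its subcomplex $\mathcal S^b$ of strings of arrows with alternating directions, which has dimension two in each length. The differential of such a string is a signed sum of its alternating extensions to the left and to the right. These two strings start with opposite arrows, so the differential is nonzero in each length. Its square is zero, so it has rank one in each length. Thus $H(\mathcal S^b)$ is one-dimensional and lies in length one. There $\mathcal S^b$ and $\mathcal S$ coincide, so $\mathcal S^b\subset\mathcal S$ is a quasi-isomorphism. This proves (3). \qed

\begin{thebibliography}{99}

\bibitem{AM} A.~Andersson and S.~Merkulov, \emph{From deformation theory of wheeled props to classification of Kontsevich formality maps}, arXiv:1911.09089.

\bibitem{Br} F.~Brown, \emph{Mixed Tate motives over $\mathbb Z$}, Ann. of Math. 175 (2012).

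\bibitem{CDH} D.~Calaque, V.~Dolgushev and G.~Halbout, \emph{Formality theorems for Hochschild chains in the Lie algebroid setting}, J. Reine Angew. Math. 612 (2007).

\bibitem{CW} D.~Calaque and T.~Willwacher, \emph{Triviality of the higher Formality Theorem}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{CPRW} R.~Campos, D.~Petersen, D.~Robert-Nicoud and F.~Wierstra, \emph{Lie, associative and commutative quasi-isomorphism}, arXiv:1904.03585.

\bibitem{D1} V.~Dolgushev, \emph{Covariant and equivariant formality theorems}, Adv. Math. 191 (2005).

\bibitem{D2} V.~Dolgushev, \emph{Stable formality quasi-isomorphisms for Hochschild cochains}, arXiv:1109.6031.

\bibitem{FW} B.~Fresse and T.~Willwacher, \emph{Mapping spaces for dg Hopf cooperads and homotopy automorphisms of the rationalization of $E_n$-operads}, arXiv:2003.02939.

\bibitem{KW} A.~Khoroshkin and T.~Willwacher, \emph{Real models for the framed little $n$-disks operads}, arXiv:1705.08108.

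\bibitem{KWZ} A.~Khoroshkin, T.~Willwacher and M.~\v Zivkovi\'c, \emph{Differentials on graph complexes}, arXiv:1411.2369.

\bibitem{K1} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003).

\bibitem{K2} M.~Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999).

\bibitem{Ko} J.-L.~Koszul, \emph{Crochet de Schouten--Nijenhuis et cohomologie}, Ast\'erisque, hors s\'erie (1985).

\bibitem{KK} M.~Krannich and A.~Kupers, \emph{Pontryagin--Weiss classes and a rational decomposition of spaces of homeomorphisms}, arXiv:2504.20265.

\bibitem{NW} F.~Naef and T.~Willwacher, \emph{An odd version of the Grothendieck--Teichm\"uller Lie algebra and the odd Deligne--Drinfeld conjecture}, arXiv:2610.41766.

\bibitem{OAI} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint (2026), github.com/openai/math.

\bibitem{P} J.~P.~Pridham, \emph{Quantisation of derived Poisson structures}, arXiv:1708.00496.

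\bibitem{V} J.~Vey, \emph{D\'eformation du crochet de Poisson sur une vari\'et\'e symplectique}, Comment. Math. Helv. 50 (1975).

\bibitem{W1} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015).

\bibitem{W2} T.~Willwacher, \emph{Stable cohomology of polyvector fields}, arXiv:1110.3762.

\bibitem{W3} T.~Willwacher, \emph{Models for the $n$-Swiss Cheese operads}, arXiv:1506.07021.

\bibitem{W4} T.~Willwacher, \emph{The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.

\end{thebibliography}

\end{document}
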